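# Quasi-periodic solutions of energy supercritical NLS: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of W.-M. Wang's theorem on time quasi-periodic solutions of the completely resonant nonlinear Schrödinger equation on $\mathbb T^d$. It uses no semi-algebraic geometry and only one of the four genericity conditions. It allows any number of frequencies and analytic nonlinearities.

**Contents**

1. Introduction and statement of the Theorem
2. The resonant blocks
3. Three lemmas on zeros of determinants
4. The $\theta$ estimates
5. Proof of the Theorem

## 1. Introduction and statement of the Theorem

Let $d,p\ge1$ be integers. This paper concerns small solutions of

$$
i\partial_tu=-\Delta u+|u|^{2p}u+H,\qquad H=\sum_{m\ge1}\alpha_m(x)|u|^{2p+2m}u,\qquad x\in\mathbb T^d,\tag{1.1}
$$

where the $\alpha_m$ are real and $|\hat\alpha_m(j)|\le C^me^{-c|j|}$. All linear frequencies are integers and there is no external parameter, so small divisors must be controlled through the amplitudes.

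### 1.1 The assumptions and the Theorem

Fix $b\ge1$ distinct vectors $j_1,\dots,j_b\in\mathbb Z^d$. Write $j^2=j\cdot j$ and $\omega^{(0)}=(j_1^2,\dots,j_b^2)$. Let $e_1,\dots,e_b$ be the basis of $\mathbb Z^b$, and let $|\cdot|$ be the sup-norm. We make two assumptions.

**(G)** If $\nu=e_{k_0}+\dots+e_{k_p}-e_{l_1}-\dots-e_{l_p}$ and $(\sum\nu_kj_k)^2=\sum\nu_kj_k^2$, then $\nu$ is one of the $e_k$.

**(♭)** $n\cdot\omega^{(0)}\ne0$ for all $n\in\mathbb Z^b$ with $0<|n|\le N$.

Each says that finitely many non-zero polynomials do not vanish at $(j_1,\dots,j_b)$.

**Theorem.** *There is $N_*=N_*(p,b,d)$ with the following property. Assume (G), and (♭) with $N\ge N_*$. For every $\epsilon\in(0,1)$ there are $C,\delta_0>0$ such that, for $0<\delta<\delta_0$, the cube $(0,\delta]^b$ contains a Cantor set $\mathcal G$ with $\operatorname{meas}\mathcal G\ge(1-\epsilon)\delta^b$, and for each $a\in\mathcal G$ equation (1.1) has a solution*

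$$
u(t,x)=\sum_{k=1}^ba_ke^{-i\omega_kt}e^{ij_k\cdot x}+R(\omega t,x),\qquad\sum_{(n,j)\in\mathbb Z^{b+d}}e^{|(n,j)|^{1/3}}|\hat R(n,j)|\le C\delta^3 .
$$

*The frequency $\omega=\omega(a)$ is Diophantine, and $|\omega_k-j_k^2|\le C\delta^{2p}$. The map $a\mapsto\omega(a)$ extends to a smooth diffeomorphism of $(0,\infty)^b$ onto an open subset of $\mathbb R^b$.*

### 1.2 About the Theorem

This contains the main theorem of [W]. Condition (G) is condition (Giv) of that paper: the integer $f$ attached there to $j_m$ and $(\nu',\eta)$ is the difference of the two sides in (G) for $\nu=e_m-\nu'$. Condition (♭) is also assumed in [W]. We do not need the other hypotheses, namely (Gi–iii), the inequality $b>C_pd$, and the polynomial form of $H$.

The proof in [W] consists of a bifurcation analysis followed by an appeal to Chapters 18 and 19 of Bourgain's book [B2]. We prove both parts here, with the following simplifications.

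- A pigeonhole argument bounds the resonant blocks (Lemma 2.2). It replaces the case analysis of generic configurations.
- Reduction modulo a prime factor of $p+1$ shows that the block determinants are non-zero, for all $p$ and $b$ at once (Lemma 2.3).
- Resonances are located by real parts of zeros of determinants. By Jensen's formula these have bounded variation in the parameters (Lemma 3.1), and nothing more is needed to eliminate them (Lemma 4.2). This replaces semi-algebraic sets, the Yomdin–Gromov theorem and the degree bounds on approximate solutions.
- We propagate one a priori inequality in place of Green's function estimates on boxes. It passes from scale to scale by a single cutoff.
- The frequency is the only parameter. There are no $Q$-equations to solve and no extensions to construct during the iteration.

Apart from linear algebra and one-variable complex analysis, we quote only the Hardy–Littlewood maximal inequality and Banach's indicatrix formula. Our $N_*$ is very large, but does not depend on $\epsilon$. As in [W], linear stability is not claimed.

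### 1.3 Earlier work

The Newton method in space-time Fourier series is due to Craig and Wayne [CW], building on Fröhlich and Spencer [FS], and to Bourgain [B1, B2]. The plan of sect. 4 is Bourgain's: an auxiliary variable $\theta$, separation of resonant sites by curvature, separate treatment of high and low spatial frequencies, and exclusion of double resonances. Our count of bad sites for each fixed $j$ is close to that of Berti and Bolle [BB]. Zeros of determinants and slopes of eigenvalues have been used to eliminate resonances for linear quasi-periodic operators in [GS, BV]. Linearizing at the unperturbed solution and splitting the characteristic set into blocks follows [W].

On the KAM side, see [KP, GXY] for the cubic equation in dimensions one and two, and [EK] for equations with external parameters. Procesi and Procesi [PP1–3] construct reducible tori for all $p$ and $d$ when $H$ does not depend on $x$. Their method uses conservation of momentum, which (1.1) lacks. Further credits accompany the lemmas.

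### 1.4 The equations in Fourier space

Put

$$
u=\delta U(\omega t,x),\qquad\omega=\omega^{(0)}+\delta^{2p}\lambda,\qquad\tilde\omega=\delta^{-2p}\omega,
$$

where $U(\varphi,x)$ is a function on $\mathbb T^{b+d}$. Our parameter is $\lambda$.

A *site* is a point $x=(n,j,\sigma)$ of $\mathbb X=\mathbb Z^b\times\mathbb Z^d\times\{\pm1\}$. We set $-x=(-n,-j,-\sigma)$. The quantities $|x|$ and $|x-y|$ ignore the signs $\sigma$. A function $w$ on $\mathbb X$ lists the Fourier coefficients of a pair $(U,V)$, with $\sigma=+1$ for $U$. It is *real* if $V=\bar U$, that is, $w(-x)=\overline{w(x)}$.

Let $g(x,z)=z^p+\sum_m\delta^{2m}\alpha_m(x)z^{p+m}$, and let $\mathcal N(w)$ correspond to the pair $g(x,UV)\,(U,V)$. Define the diagonal matrices

$$
J=\operatorname{diag}(\sigma),\qquad D_\theta=\operatorname{diag}\big(\sigma(n\cdot\tilde\omega+\theta)+\delta^{-2p}j^2\big)=D_0+\theta J .
$$

For real $w$, equation (1.1) is $D_0w+\mathcal N(w)=0$.

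Let $S_k=(-e_k,j_k,+1)$ and $\mathcal S=\{\pm S_k\}_{k=1}^b$. To fix the $b$ free phases we solve instead

$$
D_0w+\mathcal N(w)+\Pi w=0,\qquad(\Pi w)(x)=\mathbf 1_{\mathcal S}(x)\big(w(x)-w(-x)\big).\tag{1.2}
$$

As usual with such counterterms, a conservation law will force $\Pi w=0$.

The derivative $T(w)=\mathcal N'(w)$ is a convolution matrix, Hermitian when $w$ is real. Let $\mathbb X_0=\{\sum_kn_k=-\sigma\}$. If $w$ is supported in $\mathbb X_0$, then so is $\mathcal N(w)$, and $T(w)$ has no entries between $\mathbb X_0$ and its complement.

Set $\|w\|_\kappa=\sum e^{\kappa|x|}|w(x)|$. For a matrix, let $\|T\|_\kappa$ be the supremum of the row and column sums of $e^{\kappa|x-y|}|T(x,y)|$. These are algebra norms. So for small $\kappa\ge0$ and $\delta$, and for $w,h$ in a fixed ball,

$$
\|T(w)\|_\kappa\le C,\qquad\|T(w+h)-T(w)\|_\kappa\le C\|h\|_\kappa .\tag{1.3}
$$

In these norms, $\mathcal N$ and $T$ differ by $O(\delta^2)$ from the maps $\mathcal N^0$ and $T^0$ given by $g=z^p$.

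*Notations.* We write $\|\cdot\|$ for the $\ell^2$ or operator norm, and $|X|$ for the cardinality of a set. Constants $C$ may depend on the equation, the $j_k$ and $\epsilon$. They never depend on $\delta$ or on the step $r$ of the iteration.

## 2. The resonant blocks

In this section we study the problem at leading order. Put $\chi_k=e^{-i\varphi_k+ij_k\cdot x}$. For $a\in(0,\infty)^b$, let $w^0(a)$ correspond to $U=\sum a_k\chi_k$ and $V=\sum a_k\chi_k^{-1}$. We write $T^0$ for $T^0(w^0)$. It is the real symmetric matrix of multiplication by

$$
\begin{pmatrix}(p+1)U^pV^p&pU^{p+1}V^{p-1}\\ pU^{p-1}V^{p+1}&(p+1)U^pV^p\end{pmatrix}.\tag{2.1}
$$

### 2.1 The amplitude-frequency map

If $U=\sum z_k\chi_k$, $V=\sum z_k'\chi_k^{-1}$ and $\xi_k=z_kz'_k$, the mean of $(UV)^{p+1}/(p+1)$ is

$$
\mathcal H(\xi)=\frac1{p+1}\sum_{\beta_1+\dots+\beta_b=p+1}\binom{p+1}{\beta}^2\xi^\beta .
$$

Differentiating in $z'_k$ and $z_k$, we get

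$$
\mathcal N^0(w)(S_k)=z_k\,\partial_k\mathcal H(\xi),\qquad\mathcal N^0(w)(-S_k)=z'_k\,\partial_k\mathcal H(\xi).\tag{2.2}
$$

So at leading order $\lambda$ equals $\Omega(a):=(\nabla\mathcal H)(a_1^2,\dots,a_b^2)$.

**Lemma 2.1.** *The Hessian of $\mathcal H$ is invertible on $(0,\infty)^b$, and $\Omega$ is an analytic diffeomorphism of $(0,\infty)^b$ onto its image.*

*Proof.* We follow the standard argument for Lorentzian polynomials [BH, SvH]. If a symmetric matrix $A$ has signature $(1,b-1)$ and $A\xi\cdot\xi>0$, then

$$
(Az\cdot z)(A\xi\cdot\xi)<(A\xi\cdot z)^2\quad\text{for }z\notin\mathbb R\xi.\tag{2.3}
$$

We show by induction on $q\ge2$ that each derivative $f=\partial^\beta\mathcal H$ of degree $q$ has a Hessian $A$ of this signature at $\xi\in(0,\infty)^b$. The entries of $A$ are positive. For $q=2$, $A$ is a positive multiple of $vv^t-\operatorname{diag}(v_k^2/(\beta_k+2))$, where $v_k=1/(\beta_k+1)$. This is negative definite on $v^\perp$, as required.

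For $q>2$, let $A_i$ be the Hessian of $\partial_if$. Euler's identity gives $\sum\xi_iA_i=(q-2)A$ and $A_i\xi=(q-2)Ae_i$. Put $\Lambda=\operatorname{diag}((A\xi)_i/\xi_i)$. Applying (2.3) to each $A_i$ and summing gives

$$
Az\cdot z<\Lambda^{-1}Az\cdot Az\quad\text{for }z\notin\mathbb R\xi .
$$

The positive matrix $\Lambda^{-1}A$ has real spectrum and fixes $\xi$. Its other eigenvalues satisfy $|\mu|<1$ by Perron's theorem, and $\mu<\mu^2$ by the last inequality. They are therefore negative, which completes the induction.

It remains to prove injectivity. By (2.3), $\phi=\mathcal H^{1/(p+1)}$ is strictly concave on non-radial segments. Suppose that $\nabla\mathcal H(\xi)=\nabla\mathcal H(\xi')$ with $\xi'\notin\mathbb R\xi$. Then

$$
\phi(\xi')<\nabla\phi(\xi)\cdot\xi'=\phi(\xi')^{p+1}\phi(\xi)^{-p}.
$$

So $\phi(\xi)<\phi(\xi')$. By symmetry the reverse inequality holds too, a contradiction. On rays, $\nabla\mathcal H$ is injective by homogeneity. ∎

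### 2.2 The sizes of the blocks

For $\Theta\in\mathbb Z$ let

$$
\mathcal C_\Theta=\{(n,j,\sigma):\ \sigma(n\cdot\omega^{(0)}+\Theta)+j^2=0\},\qquad\mathcal C=\mathcal C_0 .
$$

Two sites are *adjacent* if $T^0(x,y)\ne0$. This does not depend on $a$. The *blocks* of $\mathcal C_\Theta$ are its connected components.

**Lemma 2.2.** *There are $N_*$ and $K$, depending only on $p,b,d$, such that under (♭) with $N\ge N_*$ every block of every $\mathcal C_\Theta$ has at most $K$ sites.*

*Proof.* A step between adjacent sites has a *type* $(\sigma,\sigma',n'-n)$, which determines $j'-j$. Since $|n'-n|\le p+1$, there are at most $M=4(2p+3)^b$ types. A path spells a word $\mathsf w$ in these types.

Let $\sigma_i$ be the successive signs along $\mathsf w$, and let $(\nu_i,\eta_i)$ be the displacements from the starting point, with $(\nu_0,\eta_0)=0$. Define

$$
Z(\mathsf w)=\{(\tau,j)\in\mathbb R^{1+d}:\ \tau+\nu_i\cdot\omega^{(0)}+\sigma_i(j+\eta_i)^2=0\ \text{ for all }i\}.
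$$

This set is non-empty if the path lies in $\mathcal C_\Theta$. The equation with $i=0$ defines a paraboloid, on which the other equations are affine. So $Z(\mathsf w)$ is the intersection of this paraboloid with the affine hull of $Z(\mathsf w)$. Let $\dim\mathsf w$ be the dimension of the hull. It is at most the dimension of any subword.

Suppose that a self-avoiding path in $\mathcal C_\Theta$, with at most $N/(p+1)$ steps, spells $\mathsf{wvw}$. We claim that

$$
\dim\mathsf{wvw}<\dim\mathsf w .\tag{2.4}
$$

Let $(\nu,\eta)$ be the displacement along $\mathsf{wv}$. Both $Z(\mathsf{wvw})$ and its translate by $(\nu\cdot\omega^{(0)},\eta)$ lie in $Z(\mathsf w)$. If (2.4) fails, then $Z(\mathsf{wvw})=Z(\mathsf w)$, so the translation maps this set into itself. The paraboloid contains no three collinear points, so $\nu\cdot\omega^{(0)}=0$ and $\eta=0$. By (♭), $\nu=0$. The two copies of $\mathsf w$ then start at the same site, a contradiction.

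Put $\ell_0=1$, $\ell_{i+1}=\ell_i(M^{\ell_i}+1)$ and $N_*=(p+1)\ell_{d+2}$. A word of length $\ell_{i+1}$ contains two disjoint copies of some word of length $\ell_i$. By (2.4) and induction, a self-avoiding path in $\mathcal C_\Theta$ with $\ell_i$ steps, $i\le d+2$, has dimension at most $d+1-i$. So there is none with $\ell_{d+2}$ steps, and $K=M^{\ell_{d+2}}$ will do. ∎

*Remark.* This is the only use of (♭). The pigeonhole step is the familiar proof that Zimin words are unavoidable.

### 2.3 The determinants of the blocks

For a block $\alpha$, let $M_\alpha(a)$ be the restriction of $\operatorname{diag}(\sigma n\cdot\Omega(a))+T^0$ to $\alpha$. Its entries are polynomials in $a$ with integer coefficients.

**Lemma 2.3.** *For every block $\alpha\subset\mathbb X_0$ of $\mathcal C$, the polynomial $\det(M_\alpha+\Pi|_\alpha)$ is not identically zero.*

*Proof.* (i) *The translates of $\mathcal S$.* Condition (G) says that the support of $\mathcal N^0(w^0)$ meets $\mathcal C$ only in $\mathcal S$. We have $T^0w^0=(2p+1)\mathcal N^0(w^0)$, and all entries are non-negative. So no other site of $\mathcal C$ is adjacent to $\mathcal S$. Each $S_k$ is adjacent to each $-S_l$. Hence $\mathcal S$ is a block, and so is its translate $\mathcal S+\nu$ in the variable $n$ whenever $\nu\cdot\omega^{(0)}=0$. These blocks contain every site of $\mathcal C$ with $\sigma j\in\{j_1,\dots,j_b\}$.

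Differentiating (2.2) gives

$$
M_{\mathcal S}=\begin{pmatrix}A&A\\A&A\end{pmatrix},\qquad A_{kl}=a_ka_l\,\partial_k\partial_l\mathcal H .
$$

So $\det(M_{\mathcal S}+\Pi)=4^b\det A\neq0$. Also $(JM_{\mathcal S})^2=0$, which gives $\det M_{\mathcal S+\nu}=\pm(\nu\cdot\Omega)^{2b}$. For $\nu\ne0$ this is not identically zero, by Lemma 2.1.

(ii) *The other blocks.* Let $\ell$ be a prime factor of $p+1$. Write $p+1=qq'$, where $q$ is a power of $\ell$ and $\ell\nmid q'$. Set $a_1=1$ and reduce modulo $\ell$. The *order* of a polynomial is then its lowest degree in $a_2,\dots,a_b$.

We show that the diagonal entries of $M_\alpha$ have order at most $2q-2$, and that all other entries have order at least $2q-1$. The product of the diagonal entries then cannot cancel in the determinant. The diagonal terms of (2.1) vanish modulo $\ell$, and

$$
U^{p+1}\equiv\Big(\sum_ka_k^q\chi_k^q\Big)^{q'}.\tag{2.5}
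$$

A diagonal entry of $M_\alpha$ thus reduces to $\sigma n\cdot\Omega$. Since $a_k\Omega_k$ is the coefficient of $\chi_k$ in $U^{p+1}V^p$, (2.5) gives, up to terms of higher order,

$$
\Omega_1\equiv1,\qquad\Omega_k\equiv q'\binom p{q-1}a_k^{2q-2}\quad(k\ge2).
$$

The number $\binom p{q-1}=\prod_{0<i<q}(p+1-i)/i$ is prime to $\ell$, because $p+1-i$ and $i$ contain the same power of $\ell$. On $\mathbb X_0$ we have $\sum n_k=\pm1$, so $n\not\equiv0$. Hence $n\cdot\Omega$ has order $0$ or $2q-2$.

A surviving off-diagonal entry joins sites $(n,j,+1)$ and $(n',j',-1)$. It is the coefficient of $\chi^\nu$ in $pU^{p+1}V^{p-1}$, where $\nu=n'-n$. We have $\sum\nu_k=2$, $j-j'=\sum\nu_kj_k$ and $j^2+j'^2=\sum\nu_kj_k^2$. So for every $l$,

$$
\sum_k\nu_k(j_k-j_l)^2=(j-j_l)^2+(j'+j_l)^2>0 .
$$

Therefore $\nu$ has at least two positive components.

Consider a contributing product of a monomial from (2.5) and a monomial from $V^{p-1}$. Let $B$ and $B'$ be their degrees in $a_2,\dots,a_b$. Then $q$ divides $B$, and $B\ne0$. If $B=q$, at most one $\nu_k$ with $k\ge2$ is positive. So $\nu_1=2-q+B'$ is positive, that is, $B'\ge q-1$. In every case $B+B'\ge2q-1$. ∎

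*Remark.* Reduction modulo 2 settles the case $p=1$ in [W, Lemma 4.2], and congruences also appear in the study of the normal form in [PP1]. For $p\ge2$, [W] argues by diagonal dominance at $a=(1,\dots,1)$. That route is not available on $\mathbb X_0$. For $p=2$ the diagonal entries there equal $6b-4$, while the entry for $n'-n=e_1-e_2$ equals $12(b-1)$.

### 2.4 Chains on the paraboloid

We shall also need Bourgain's separation lemma [B2, Chap. 19]. We include its proof.

**Lemma 2.4.** *Let $W\ge2$. A subset of $\mathbb Z^d$ that is connected by steps with $|j-j'|+|j^2-j'^2|\le W$ has at most $W^{C_d}$ points.*

*Proof.* Here $C$ depends only on $d$. It suffices to bound the length of a self-avoiding chain by $W^C$. For $1\le q\le d+1$ we find $\ell_q\le W^C$ such that the steps of any such chain of length $\ell_q$ span at least $q$ dimensions. The case $q=d+1$ is the required bound.

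Take $\ell_1=1$. Suppose that a chain of length at least $\ell_q$ spans a space $E$ of dimension exactly $q$. Each of its points $j$ lies in a subchain of length $\ell_q$, which also spans $E$. So $E$ has a basis of integer vectors $v=j'-j$ with

$$
|v|\le\ell_qW,\qquad|2j\cdot v|=|j'^2-j^2-v^2|\le C(\ell_qW)^2 .
$$

Their Gram determinant is a non-zero integer. By Cramer's rule, the projection of $j$ on $E$ has length at most $(\ell_qW)^C$. Differences of points of the chain equal the differences of their projections. So the chain has at most $(\ell_qW)^{C}$ points, and we take $\ell_{q+1}$ just above this number. ∎

## 3. Three lemmas on zeros of determinants

The matrix $J$ is indefinite, so a Hermitian pencil $L+\theta J$ may have non-real zeros, and these need not be Lipschitz in $\lambda$. Lemmas 3.1 and 3.2 deal with this. Lemma 3.3 covers the easier case in which $L$ is positive.

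**Lemma 3.1.** *Let $P(t,z)$ be monic of degree $D$ in $z$. Let its coefficients be holomorphic in $|t|<3$ and real for real $t$. Suppose that its zeros always lie in a fixed union of at most $D$ closed discs of radius $R$. Then each of the ordered real parts $\mu_1(t)\le\dots\le\mu_D(t)$ of the zeros has total variation at most $CD^3R$ on $[-1,1]$.*

*Proof.* The number of zeros in each component of the union is constant. So for each $t$ we can label the zeros with $|z_i(t)-z_i(0)|\le R':=2DR$. Put $z_{ik}=(z_i+z_k)/2$ and

$$
f_y(t)=\prod_{i,k}(y-z_{ik}(t)).
$$

This is symmetric in the zeros, hence holomorphic in $t$. For real $t$ the zeros are invariant under conjugation, so $\mu_l(t)=y$ implies $f_y(t)=0$. By Jensen's formula on $|t|\le2$,

$$
\big|\{t\in[-1,1]:\mu_l(t)=y\}\big|\le\frac1{\log2}\sum_{i,k}\log\Big(1+\frac{R'}{|y-z_{ik}(0)|}\Big).
$$

By Banach's indicatrix formula, the variation of the continuous function $\mu_l$ is the integral of the left side in $y$. The range of $\mu_l$ is an interval of length at most $2R'$. Over it, each of the $D^2$ terms has integral at most $CR'$. ∎

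The next lemma takes the place of Bourgain's matrix Cartan estimate. We restrict the *square* of the operator to a finite set, so no boundary condition appears.

**Lemma 3.2.** *Let $L$ be a Hermitian matrix on $\mathbb X$ with columns in $\ell^2$, and let $L(z)=L+zJ$. Let $X\subset Q$ be finite sets, and let $G(z)$ be the restriction of $L(z)^2$ to $Q$. Let $B,B_1\ge1$, $\eta>0$ and $\theta,\theta_1\in\mathbb R$, with $\eta$ and $|\theta_1-\theta|$ at most $1/(10B)$. Suppose that $\det G$ has no zero in $|z-\theta|<\eta$, and that for all $h$ supported in $Q$,*

$$
\|h\|^2\le B^2\big(\|L(\theta)h\|^2+\|\mathbf 1_Xh\|^2\big),\qquad\|h\|\le B_1\|L(\theta_1)h\| .
$$

*Then for these $h$,*

$$
\|h\|\le B\,(3B_1)^{5|X|\log(1/\eta)}\,\|L(\theta)h\| .
$$

*Proof.* Let $S=(G(\theta)+\mathbf 1_X)^{-1/2}$. Then $\|S\|\le B$, $\|L(\theta)S\|\le1$ and $\|\mathbf 1_XS\|\le1$. On the disc $|z-\theta|\le1/(5B)$,

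$$
\|S(G(z)-G(\theta))S\|\le2B|z-\theta|+B^2|z-\theta|^2<\tfrac12 .
$$

So $G(z)+\mathbf 1_X$ is invertible there, and $\|\mathbf 1_X(G(z)+\mathbf 1_X)^{-1}\mathbf 1_X\|\le2$. The function

$$
f(z)=\frac{\det G(z)}{\det(G(z)+\mathbf 1_X)}=\det\big(1-\mathbf 1_X(G(z)+\mathbf 1_X)^{-1}\mathbf 1_X\big)
$$

is therefore holomorphic on the disc, with $|f|\le3^{|X|}$.

For real $z$, $f(z)$ is the product of the eigenvalues of the form $G(z)$ relative to $G(z)+\mathbf 1_X$. They lie in $[0,1]$, and at most $|X|$ of them differ from $1$. Hence

$$
f(\theta)\|h\|^2\le B^2\|L(\theta)h\|^2,\qquad f(\theta_1)\ge(1+B_1^2)^{-|X|}.\tag{3.1}
$$

The function $\phi=\log(3^{|X|}/|f|)$ is non-negative and superharmonic, and it is harmonic for $|z-\theta|<\eta$. By Harnack's inequality, $\phi\ge\phi(\theta)/3$ for $|z-\theta|\le\eta/2$. The minimum principle on the remaining annulus gives

$$
\phi(\theta_1)\ge\frac{\log2}{3\log(1/\eta)}\,\phi(\theta).
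$$

By (3.1), $\phi(\theta_1)\le2|X|\log(3B_1)$. So $f(\theta)\ge(3B_1)^{-10|X|\log(1/\eta)}$, and the first inequality in (3.1) concludes the proof. ∎

**Lemma 3.3.** *Let $A,A'$ be Hermitian matrices on a finite set of sites, with spectra in $[\Lambda/2,2\Lambda]$ for some $\Lambda>0$. The zeros $\mu_1(A)\le\mu_2(A)\le\cdots$ of $\det(A+zJ)$ are real, and*

$$
\|(A+\theta J)^{-1}\|\le\frac2{\min_i|\theta-\mu_i(A)|},\qquad|\mu_i(A)-\mu_i(A')|\le2\|A-A'\| .
$$

*Proof.* We have $J(A+\theta J)=A^{-1/2}(\theta+A^{1/2}JA^{1/2})A^{1/2}$. The middle factor is Hermitian, and $\|A^{1/2}\|\|A^{-1/2}\|\le2$. For the last assertion, use the min-max principle and $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|/\sqrt{2\Lambda}$. ∎

## 4. The $\theta$ estimates

This section contains the small divisor analysis. Proposition 4.1 locates the values of $\theta$ at which an a priori inequality for the linearized operator can fail. Lemma 4.2 estimates the measure of the parameters removed.

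### 4.1 Scales and good sites

For bounded $h$ and $\kappa\ge0$ define

$$
[h]_\kappa(x)=\sup_ye^{-\kappa|x-y|}|h(y)| .
$$

This decreases with $\kappa$. It satisfies $[[h]_\kappa]_\kappa=[h]_\kappa$ and $[Th]_\kappa\le\|T\|_\kappa[h]_\kappa$. Applying $[\,\cdot\,]_\kappa$ to a pointwise bound gives a maximum principle:

$$
|h|\le B[f]_\kappa+\tfrac12[h]_\kappa\ \text{ on }\operatorname{supp}h\setminus X\quad\Longrightarrow\quad[h]_\kappa\le\max\big(2B[f]_\kappa,\,[\mathbf 1_Xh]_\kappa\big).\tag{4.1}
$$

At step $r$ we use the scales

$$
t_r=(3/2)^r,\qquad\kappa_r=2^{-r},\qquad N_r=4^{(2C_d+4)r},\qquad\eta_r=e^{-\sqrt{t_r}},\qquad\rho_r=\exp(-r^{C_2}).
$$

We also refer to two earlier steps,

$$
m=m(r)=\lfloor c_0r\rfloor,\qquad s=s(r)=\lceil C_1\log r\rceil .
$$

Choose $c_0>0$, then $C_1$, then $C_2\ge4$, so that for large $r$

$$
N_m^{b+2d+3}\le\sqrt{t_r},\qquad\eta_{m(s)}\le e^{-r^2},\qquad t_s\le r^{C_2-2}.\tag{4.2}
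$$

Note that $N_s$, $e^{s^2}$ and $1/\rho_s$ are $e^{o(r)}$, while $1/\eta_{m(m(r))}$ exceeds every $\exp(r^C)$.

Let $\mathcal K=[\epsilon/(4b),2]^b$ and $\mathcal P=\Omega(\mathcal K)$. Through $a=\Omega^{-1}(\lambda)$ we regard $w^0$, $T^0$ and $M_\alpha$ as holomorphic functions of $\lambda$ near $\mathcal P$.

Fix a small $\gamma>0$, then a large $r_0$, then a much larger $r_1$. In particular $r_0\le s<m<r$ for $r>r_1$. The number $\delta$ is chosen last.

Suppose that we have compact sets $\mathcal P\supset\mathcal P_{r_0}\supset\dots\supset\mathcal P_r$ and functions $w_{r_0},\dots,w_r$ supported in $\mathbb X_0$. Each $w_i$ is holomorphic in $\lambda$ on the complex $\rho_i$-neighborhood $\mathcal O_i$ of $\mathcal P_i$, and real for real $\lambda$. We assume the following for $i\le r$.

**(Hi)** $w_i=w^0$ for $i\le r_1$, and $\|w_i-w_{i-1}\|_{\kappa_i}\le\zeta e^{-t_{i-1}}$ on $\mathcal O_i$ for $i>r_1$, where $\zeta\le1$.

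**(Hii)** On $\mathcal P_{r_0}$ we have $|n\cdot\tilde\omega|\ge\gamma|n|^{-b}$ for all $n\ne0$.

**(Hiii)** For $i>r_1$, $\mathcal P_i$ is the set of $\lambda\in\mathcal P_{i-1}$ such that

$$
|n\cdot\tilde\omega-\mu(\lambda)+\mu'(\lambda)|\ge2e^{-i^2}
$$

whenever $N_{m(i)}\le|n|\le2N_i$ and $\mu,\mu'\in\{0\}\cup\bigcup_{|j|\le2N_i^2}\Sigma_{s(i)}(j)$.

The families $\Sigma_{s(i)}(j)$ are supplied by Proposition 4.1 at the earlier step $s(i)$.

Put $L_r=L_r(\theta)=D_\theta+T(w_r)$.

**Definition.** For given real $\lambda$ and $\theta$, a site $x$ is *$r$-good* if, for all finitely supported $h$,

$$
|h(x)|\le e^{t_r/2}[L_rh]_{1/N_r}(x)+\tfrac18[h]_{1/N_r}(x).\tag{4.3}
$$

Otherwise it is *$r$-bad*.

We record three consequences. First, (1.3) and (Hi) give $\|L_r-L_i\|_{\kappa_r}\le Ce^{-t_i}$ for $i\le r$. So at an $i$-good site,

$$
|h(x)|\le e^{t_i/2}[L_rh]_\kappa(x)+\tfrac14[h]_\kappa(x)\qquad\text{for }0\le\kappa\le\min(\kappa_r,1/N_i).\tag{4.4}
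$$

Second, $|D_\theta(x)h(x)|\le|L_ih(x)|+C[h]_{1/N_i}(x)$. So a site that is bad at any step satisfies

$$
|D_\theta(x)|\le C,\qquad\text{and hence}\qquad\big|\,j^2-|n\cdot\omega+\delta^{2p}\theta|\,\big|\le1 .\tag{4.5}
$$

Any two bad sites therefore satisfy

$$
|j^2-j'^2|\le2+C|n-n'| .\tag{4.6}
$$

Third, $(n,j,\sigma)$ is $r$-good at $\theta$ if and only if $(0,j,\sigma)$ is $r$-good at $\theta+n\cdot\tilde\omega$.

### 4.2 Location of the bad sites and excision of parameters

Put $\eta_r(j)=\eta_r$ if $|j|>N_r^2$, and $\eta_r(j)=\eta_{m(r)}$ otherwise.

**Proposition 4.1.** *Assume (Hi–iii) up to step $r$. For each $j\in\mathbb Z^d$ there is a family $\Sigma_r(j)$ of at most $e^{r^2}$ continuous real functions on $\mathcal O_r\cap\mathbb R^b$ with the following properties.*

*(a) If $\lambda\in\mathcal P_r$ and $(n,j,\sigma)$ is $r$-bad at $\theta$, then $|\theta+n\cdot\tilde\omega-\mu(\lambda)|<\eta_r(j)$ for some $\mu\in\Sigma_r(j)$.*

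*(b) Let $I$ be a segment of length $\rho_r/2$, parallel to a coordinate axis and centered in $\mathcal P_r$. There is a single non-decreasing function $v:I\to[0,e^{r^2}]$ such that*

$$
|\mu(\lambda)-\mu(\lambda')|\le|v(\lambda)-v(\lambda')|\qquad(\lambda,\lambda'\in I)
$$

*for all $j$ and all $\mu\in\Sigma_r(j)$.*

We call $v$ a *majorant*. Majorants can be added, and a function of bounded variation has its running variation as a majorant. Before proving the Proposition, we show how (b) is used.

**Lemma 4.2.** *For $r>r_1$ we have $\operatorname{meas}(\mathcal P_{r-1}\setminus\mathcal P_r)\le r^{-2}$.*

*Proof.* Fix $k$, and consider those $n$ in (Hiii) with $|n_k|=|n|$. On a line parallel to $e_k$, cover $\mathcal P_{r-1}$ by at most $C/\rho_s$ segments of the kind allowed in (b) at step $s$. Let $I$ be one of them, with majorant $v$.

Apply the maximal inequality to the measure $dv$. After removing from $I$ a set of measure at most $Ce^{s^2}/N_m$, the function $v$ is Lipschitz with constant $N_m/4$. On what remains, $n\cdot\tilde\omega-\mu+\mu'$ expands distances by a factor at least $N_m/2$. So each triple $(n,\mu,\mu')$ excludes a further set of diameter at most $8e^{-r^2}/N_m$.

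There are at most $N_r^Ce^{2s^2}$ triples. By Fubini's theorem and summation over $k$, the excluded measure is at most

$$
C\rho_s^{-1}e^{2s^2}N_m^{-1}\big(1+N_r^Ce^{-r^2}\big)\le r^{-2}.\qquad∎
$$

### 4.3 The first scales

**Lemma 4.3.** *Let $\theta=\delta^{-2p}\Theta+\theta'$ with $\Theta\in\mathbb Z$, let $L^0=D_\theta+T^0$, and let $x=(n,j,\sigma)$. Put $B=1$ if $x\notin\mathcal C_\Theta$. Put $B=1+\|(M_\alpha+\theta'J)^{-1}\|$ if $x$ lies in the block $\alpha$ of $\mathcal C_\Theta$. If $B<\infty$, then for $0\le\kappa\le1$,*

$$
|h(x)|\le CB\Big([L^0h]_\kappa(x)+\delta^{2p}(1+|n|+|\theta'|)[h]_\kappa(x)\Big).
$$

*When $\Theta=\theta'=0$, the same holds with $\Pi$ added to $L^0$ and to $M_\alpha$.*

*Proof.* At a site $y=(n',j',\sigma')\notin\mathcal C_\Theta$, the integer $\sigma'(n'\cdot\omega^{(0)}+\Theta)+j'^2$ is non-zero. Hence

$$
|h(y)|\le\delta^{2p}\big(|L^0h(y)|+C(1+|n'|+|\theta'|)[h]_\kappa(y)\big).
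$$

This settles the first case. On $\alpha$, the vector $L^0h$ equals $(M_\alpha+\theta'J)h|_\alpha$ plus a bounded combination of such values $h(y)$. By Lemma 2.2, all sites involved are within distance $C$ of $x$. Solving for $h|_\alpha$ gives the claim. The matrix $\Pi$ acts only within the block $\mathcal S$. ∎

*Proof of Proposition 4.1 for $r_0\le r\le r_1$.* We may take $x=(0,j,\sigma)$. Let $\Theta=-\sigma j^2$, and let $\alpha$ be the block of $\mathcal C_\Theta$ containing $x$. For both values of $\sigma$, put into $\Sigma_r(j)$ the functions $\delta^{-2p}\Theta+\mu$, where $\mu$ runs over the ordered real parts of the zeros of $\det(z+JM_\alpha)$.

The matrix $M_\alpha$ depends only on the pairs $(n',\sigma')$ that occur in $\alpha$. By Lemma 2.2, only finitely many such matrices arise as $j$ varies. So Lemma 3.1 gives (b).

Suppose that $x$ is $r$-bad and that $\theta$ is at distance at least $\eta_r$ from all these functions. By (4.5), $|\theta'|\le C$. Cramer's rule then gives $B\le C\eta_r^{-K}$ in Lemma 4.3. Since $L_r-L^0=O(\delta^2)$,

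$$
|h(x)|\le Ce^{K\sqrt{t_r}}\big([L_rh]_{1/N_r}(x)+\delta^2[h]_{1/N_r}(x)\big).
$$

This implies (4.3) when $r_0$ is large and $\delta$ is small in terms of $r_1$. The contradiction proves (a). ∎

### 4.4 The inductive step

*Proof of Proposition 4.1 for $r>r_1$.* Again take $x=(0,j,\sigma)$, and let $Q=\{y:|y-x|\le N_r\}$. In (i) and (ii) we define $\Sigma_r(j)$ and verify (b). We also show that if $\lambda\in\mathcal P_r$ and $|\theta-\mu(\lambda)|\ge\eta_r(j)$ for all $\mu\in\Sigma_r(j)$, then

$$
\|h\|\le2\eta_r^{-1}\|L_r(\theta)h\|\qquad\text{for all }h\text{ supported in }Q.\tag{4.7}
$$

In (iii) we deduce from (4.7) that $x$ is $r$-good.

(i) *High frequencies: $|j|>N_r^2$.* The restriction $A$ of $L_r(0)$ to $Q$ has its spectrum in $[\Lambda/2,2\Lambda]$, where $\Lambda=\delta^{-2p}j^2$. Let $\Sigma_r(j)=\{\mu_i(A)\}$. Lemma 3.3 gives (4.7). By Cauchy's estimate, $A$ is Lipschitz on $I$ with constant $C/\rho_r$, uniformly in $j$. So one linear majorant, with increment at most $C$, serves for all these $j$.

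(ii) *Low frequencies: $|j|\le N_r^2$.* Let $G(z)$ be the restriction of $L_r(z)^2$ to $Q$. Let $\Sigma_r(j)$ consist of two kinds of functions:

- the ordered real parts of the zeros of $\det G$;
- the functions $\mu-n'\cdot\tilde\omega$, where $(n',j',\pm1)\in Q$, $|j'|>N_m^2$ and $\mu\in\Sigma_m(j')$.

There are at most $|Q|(2+e^{m^2})\le e^{r^2}$ of them.

The polynomial $\det G$ is monic of degree $2|Q|$, holomorphic in $\lambda\in\mathcal O_r$, and real for real $\lambda$. Moreover $G(z)$ differs from the square of the restriction of $L_r(z)$ by a matrix of norm at most $C$. So the zeros lie within $CN_r$ of the fixed points $-\delta^{-2p}(n'\cdot\omega^{(0)}+\sigma'j'^2)$, where $(n',j',\sigma')\in Q$.

By Lemma 3.1, the variations on $I$ of all functions of the first kind, over all $|j|\le N_r^2$, add up to at most $N_r^C$. For the second kind, use the majorant from step $m$ plus a linear function of slope $N_r$. Together with (i), this proves (b).

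We turn to (4.7). Suppose first that every site of $Q$ is $m$-good or $s$-good. Then (4.4) and (4.1), with $\kappa=0$, give

$$
\|h\|\le2|Q|^{1/2}e^{t_m/2}\|L_rh\|\le e^{t_m}\|L_rh\|,\tag{4.8}
$$

which is stronger than (4.7).

Otherwise, some $(n',j',\sigma')\in Q$ is both $m$-bad and $s$-bad. Since $\theta$ is at distance at least $\eta_m$ from the functions of the second kind, (a) at step $m$ forces $|j'|\le N_m^2$.

Let $X$ be the set of $s$-bad sites in $Q$, and let $(n'',j'',\sigma'')\in X$. By (a) at step $s$ and (4.2), there are $\mu'\in\Sigma_s(j')$ and $\mu''\in\Sigma_s(j'')$ with

$$
|(n''-n')\cdot\tilde\omega-\mu''+\mu'|<2e^{-r^2}.
$$

So $|n''-n'|<N_m$ by (Hiii), and then $|j''|\le CN_m^2$ by (4.6). Thus

$$
|X|\le CN_m^{b+2d}.
$$

We apply Lemma 3.2 with $B=1/\rho_r$, $B_1=e^{t_m}$ and $\eta=\eta_m$. There are no zeros within $\eta_m$ of $\theta$, because their real parts belong to $\Sigma_r(j)$. The first inequality required there follows from (4.4) with $i=s$ and (4.1), again with $\kappa=0$.

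For the second inequality, consider the $\theta_1$ at which $Q$ contains an $m$-bad site. By (a), they form a set of measure at most $2|Q|e^{m^2}\eta_{m(m(r))}<\rho_r/10$. So (4.8) holds at some $\theta_1$ with $|\theta_1-\theta|\le\rho_r/10$.

The logarithm of the constant given by Lemma 3.2 is at most

$$
r^{C_2}+CN_m^{b+2d}\,t_m^{3/2}\le\sqrt{t_r},
$$

by (4.2). This proves (4.7).

(iii) *The cutoff.* Let $W=4^r$, and now let $X$ be the set of all $s$-bad sites. Let $Y$ be the component of $x$ in $X\cup\{x\}$, for steps of length at most $4W$. We claim that $Y$ lies within distance $N_r/2$ of $x$.

If not, $X\cap Q$ contains a chain of at least $N_r/(8W)$ distinct sites with such steps. By (4.6) and Lemma 2.4, applied with $W^2$, the chain has at most $W^{2C_d}$ different spatial components $j'$. For given $j'$ and $\mu\in\Sigma_s(j')$, at most one $n'$ with $|n'|\le N_r$ satisfies $|\theta+n'\cdot\tilde\omega-\mu|<e^{-r^2}$, by (Hii). So the chain has at most $2e^{s^2}W^{2C_d}$ sites. This is impossible, since $N_r=W^{2C_d+4}$.

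Let $Z=\{y:\operatorname{dist}(y,Y)\le2W\}\subset Q$. For finitely supported $h$, apply (4.7) to $\mathbf 1_Zh$ and commute $L_r$ with $\mathbf 1_Z$. With $T=T(w_r)$, this gives

$$
|h(x)|\le2\eta_r^{-1}\Big(\sum_{y\in Z}|L_rh(y)|+\sum_{y,y'}|T(y,y')|\,|h(y')|\Big),\tag{4.9}
$$

where in the last sum exactly one of $y,y'$ lies in $Z$.

Write $[\,\cdot\,]$ for $[\,\cdot\,]_{1/N_r}(x)$. Note that $1/N_r\le\kappa_r/2$ and $\kappa_rW/2=2^{r-1}$. The first sum in (4.9) is at most $C|Q|[L_rh]$. Since $\|T\|_{\kappa_r}\le C$, the pairs with $|y-y'|>W$ contribute at most $C|Q|e^{-2^{r-1}}[h]$.

For the other pairs, $W<\operatorname{dist}(y',Y)\le3W$. So $y'\in Q$ and $\operatorname{dist}(y',X)>W$. By (4.4) and (4.1), with $i=s$ and $\kappa=\kappa_r$,

$$
|h(y')|\le2e^{t_s/2}[L_rh]_{\kappa_r}(y')+[\mathbf 1_Xh]_{\kappa_r}(y')\le Ce^{t_s/2}[L_rh]+Ce^{-2^{r-1}}[h].
$$

Altogether,

$$
|h(x)|\le C|Q|e^{\sqrt{t_r}}\big(e^{t_s/2}[L_rh]+e^{-2^{r-1}}[h]\big),
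$$

which implies (4.3). ∎

## 5. Proof of the Theorem

We now construct the functions $w_r$. From here on $\theta=0$, and we write $\tilde L_r=L_r(0)+\Pi$.

Let $\mathcal P_{r_0}=\dots=\mathcal P_{r_1}$ be the set of $\lambda\in\mathcal P$ that satisfy (Hii) and

$$
\|(M_\alpha+\Pi|_\alpha)^{-1}\|\le B_0
$$

for the finitely many blocks $\alpha\subset\mathbb X_0$ of $\mathcal C$ that meet $\{|x|\le4^{r_1}\}$.

Condition (Hii) removes measure at most $C\gamma\sum_{n\neq0}|n|^{-b-1}\le C\gamma$. By Lemma 2.3, the measure removed by the second condition tends to $0$ as $B_0\to\infty$. By Lemma 4.2, all later steps together remove at most $1/r_1$. So by choosing $\gamma$, $r_1$ and $B_0$ in this order, we can make the total loss as small as we wish, uniformly in $\delta$.

Then fix $r_2>r_1$ large in terms of $B_0$. Put $\zeta=C\delta^2e^{2t_{r_2}}$, with $C$ the constant in (5.2) below. Finally take $\delta$ small.

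### 5.1 The Newton construction

Let $Q_r=\{x\in\mathbb X_0:|x|\le4^r\}$.

**Lemma 5.1.** *Assume (Hi–iii) up to step $r\ge r_2$. For $\lambda\in\mathcal P_r$ and $h$ supported in $Q_r$,*

$$
[h]_{\kappa_r}\le\exp(r^{C_2-2})\,[\tilde L_rh]_{\kappa_r}.
$$

*Proof.* By (4.1) and (4.2), it suffices to show that at every $x\in Q_r$,

$$
|h(x)|\le\max(CB_0,e^{t_{s(r)}/2})\,[\tilde L_rh]_{\kappa_r}(x)+\tfrac12[h]_{\kappa_r}(x).\tag{5.1}
$$

For $|x|\le4^{r_1}$ this follows from Lemma 4.3, since $\|T(w_r)-T^0\|_{\kappa_r}\le C\zeta$ and $\delta$ is small.

Now let $4^{i-1}<|x|\le4^i$ with $r_1<i\le r$, and put $s=s(i)$. If $x$ were $s$-bad, (4.5) would give $j^2\le1+C|n|$, and hence $|n|=|x|\ge N_{m(i)}$. Proposition 4.1(a) would then contradict (Hiii) with $\mu'=0$. So $x$ is $s$-good. Also

$$
e^{t_s/2}[\Pi h]_{1/N_s}(x)\le Ce^{t_s/2}e^{-|x|/(2N_s)}[h]_{\kappa_r}(x)\le\tfrac14[h]_{\kappa_r}(x).
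$$

Insert $L_s=(L_s+\Pi)-\Pi$ in (4.3), and then replace $L_s$ by $L_r$ as in (4.4). This gives (5.1). ∎

Let $E$ be the diagonal matrix equal to $1$ on $\mathcal C$ and to $\delta^{2p}$ elsewhere. Put

$$
F(w)=E\big(D_0w+\mathcal N(w)+\Pi w\big).
$$

Then $|E(x)D_0(x)|\le C(1+|x|)^2$, uniformly in $\delta$. By (G) and (2.2),

$$
\|F(w^0)\|_{\kappa_{r_0}}\le C\delta^2 .\tag{5.2}
$$

We take $w_r=w^0$ for $r\le r_2$. At $r=r_2$ we then have

$$
\|F(w_r)\|_{\kappa_r}\le\zeta e^{-2t_r}\qquad\text{on }\mathcal O_r.\tag{5.3}
$$

**Lemma 5.2.** *If (Hi–iii) and (5.3) hold at step $r\ge r_2$, they can be satisfied at step $r+1$.*

*Proof.* Let $P$ be restriction to $Q_r$, and let $\Phi=\operatorname{diag}(e^{\kappa_r|x|})$. Define

$$
\mathcal L=\Phi PE\tilde L_r\Phi^{-1}:\ \ell^2(\mathbb X_0)\to\ell^2(Q_r),\qquad\mathcal L^\dagger=\Phi^{-1}\tilde L_rE\Phi:\ \ell^2(Q_r)\to\ell^2(\mathbb X_0).
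$$

They are holomorphic on $\mathcal O_r$, and adjoint to each other for real $\lambda$. Their norms are at most $C16^r\le B:=\exp(2r^{C_2-2})$.

Let $\lambda\in\mathcal P_r$ and $h=E\Phi f$, with $f\in\ell^2(Q_r)$. On $Q_r\setminus\mathcal C$ we have $\delta^{-2p}|h|\le|\tilde L_rh|+C4^r[h]_{\kappa_r}$. Combine this with Lemma 5.1 and evaluate at the origin:

$$
\sup|f|=[E^{-1}h]_{\kappa_r}(0)\le C4^r\exp(r^{C_2-2})\,\sup|\mathcal L^\dagger f| .
$$

So $\|f\|\le B\|\mathcal L^\dagger f\|$, that is, $\|(\mathcal L\mathcal L^\dagger)^{-1}\|\le B^2$.

By Cauchy's estimate, moving $\lambda$ by at most $\rho_{r+1}$ changes $\mathcal L\mathcal L^\dagger$ by at most

$$
CB^2\rho_{r+1}/\rho_r\le CB^2\exp(-r^{C_2-1})\le\tfrac12B^{-2}.
$$

On the complex $\rho_{r+1}$-neighborhood of $\mathcal P_r$ we can therefore set

$$
h_r=-\Phi^{-1}\mathcal L^\dagger(\mathcal L\mathcal L^\dagger)^{-1}\Phi PF(w_r),\qquad w_{r+1}=w_r+h_r .
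$$

This is holomorphic and supported in $\mathbb X_0$. It is real for real $\lambda$, because every factor then preserves reality. We have $\|\Phi h_r\|\le2B^3\zeta e^{-2t_r}$. By the Cauchy–Schwarz inequality,

$$
\|h_r\|_{3\kappa_r/4}\le B^4\zeta e^{-2t_r}\le\zeta e^{-t_r}.\tag{5.4}
$$

This gives (Hi).

By construction, $F(w_r)+E\tilde L_rh_r$ vanishes for $|x|\le4^r$. By (5.3) and (5.4), its $\kappa_{r+1}$-norm is thus at most

$$
C\zeta\sup_{|x|>4^r}|x|^2e^{-\kappa_r|x|/4}\le C\zeta\,16^re^{-2^{r-2}}.
$$

By (1.3) and (5.4), the quadratic remainder is at most $CB^8\zeta e^{-4t_r}$. The sum of the two is less than $\zeta e^{-3t_r}=\zeta e^{-2t_{r+1}}$, which is (5.3). Finally, define $\mathcal P_{r+1}$ by (Hiii). ∎

### 5.2 Conclusion

*Proof of the Theorem.* Let $\mathcal P_\infty=\bigcap\mathcal P_r$. For $\lambda\in\mathcal P_\infty$ put $w=w^0+\sum_{r\ge r_2}h_r$.

(i) *Convergence.* We have $|x|^{1/3}\le\kappa|x|+\kappa^{-1/2}$ and $\sqrt2<3/2$. So (5.4) gives

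$$
\sum_xe^{|x|^{1/3}}|w(x)-w^0(x)|\le\zeta\sum_r\exp\big(2^{(r+1)/2}-t_r\big)=O(\delta^2).\tag{5.5}
$$

By (5.3), $w$ is a real solution of (1.2).

(ii) *The counterterm vanishes.* Multiply (1.2) by $n_k\overline{w(x)}$, sum over the sites with $\sigma=+1$, and take imaginary parts. The term with $D_0$ contributes nothing. The term with $\mathcal N$ contributes the mean of $g(x,|U|^2)\operatorname{Re}(U\partial_{\varphi_k}\bar U)$. This is zero, because the integrand is a $\varphi_k$-derivative. What remains is

$$
\operatorname{Re}w(S_k)\,\operatorname{Im}w(S_k)=0 .
$$

By (5.5), $\operatorname{Re}w(S_k)>0$. Hence $w(S_k)>0$ and $\Pi w=0$.

So $u=\delta U(\omega t,x)$ solves (1.1), with amplitudes $a_k=\delta w(S_k)$. The bound on $R$ follows from (5.5). The frequency is Diophantine by (Hii), and $\omega-\omega^{(0)}=\delta^{2p}\lambda$.

(iii) *The amplitude-frequency map.* Choose smooth functions $\psi_r$ on $\mathbb R^b$, equal to $1$ on $\mathcal P_\infty$ and supported within $\rho_{r+1}/2$ of it, whose derivatives of order $l$ are $O_l(\rho_{r+1}^{-l})$. Put

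$$
\psi(\lambda)=\sum_{r\ge r_2}\psi_r(\lambda)\big(\operatorname{Re}h_r(S_k)\big)_{k=1}^b .
$$

The series $\sum_re^{-t_r}\rho_{r+1}^{-l}$ converges for every $l$. So by (5.4) and Cauchy's estimates, $\psi$ is smooth, with $C^1$ norm $O(\delta^2)$. It is supported in a fixed compact subset of the image of $\Omega$.

Therefore $\Psi=\mathrm{id}+\psi\circ\Omega$ is a diffeomorphism of $(0,\infty)^b$, which is $O(\delta^2)$-close to the identity in $C^1$. For $\lambda\in\mathcal P_\infty$ the amplitudes are $a=\delta\Psi(\Omega^{-1}(\lambda))$. Thus

$$
\omega(a)=\omega^{(0)}+\delta^{2p}\,\Omega\big(\Psi^{-1}(a/\delta)\big).
$$

By Lemma 2.1, this formula defines a diffeomorphism of $(0,\infty)^b$ onto an open set.

(iv) *The measure.* For small $\delta$, the set $\Psi(\mathcal K)$ contains the cube $[\epsilon/(2b),1]^b$, whose measure is at least $1-\epsilon/2$. The Jacobian of $\Psi\circ\Omega^{-1}$ on $\mathcal P$ is bounded by a constant depending only on $\Omega$ and $\mathcal K$. By the choices made at the start of this section, we may therefore assume that the image of $\mathcal P\setminus\mathcal P_\infty$ has measure at most $\epsilon/4$.

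The amplitudes obtained in $(0,\delta]^b$ then form a compact set of measure at least $(1-3\epsilon/4)\delta^b$. It contains a Cantor set $\mathcal G$ of measure at least $(1-\epsilon)\delta^b$. ∎
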